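\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation and remark}[theorem]{Notation and Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\Gn}{{\mathfrak n}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\sn}{s_n^{\triangleleft}}

\begin{document}

\title[Growth of submodules and normal subgroups]
{The growth type of submodules and of normal subgroups in metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth type of the number $s_n(M)$ of submodules of index
at most $n$, where $M$ is a finitely generated module of Krull dimension
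$d\geq 3$ over a finitely generated commutative ring.
The order of magnitude of $\log s_n(M)$ is $(\log n)^{2-2/d}$, and the
multiplicities of $M$ give the leading constant up to a factor of $2$.
This closes the gap between the bounds of Segal.
We deduce the normal subgroup growth type of every finitely generated
metabelian group for which this growth is not polynomial,
and we prove an analogue for pro-$p$ groups.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Segal} Segal studied the number $s_n(M)$ of submodules of index
at most $n$ in a finitely generated module $M$ over a finitely generated
commutative ring.
He found that its growth is governed by the Krull dimension $d$ of $M$.
\begin{enumerate}
\item[(i)]
If $d\leq 2$, then $s_n(M)$ is bounded by a power of $n$.
\item[(ii)]
If $d\geq 3$, then there are constants $c_1,c_2>0$ such that, for large $n$,
\[
n^{c_1(\log n)^{1-2/d}}\leq s_n(M)\leq n^{c_2(\log n)^{1-1/d}}.
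\]
\end{enumerate}
The same estimates hold for the number $\sn(G)$ of normal subgroups of index
at most $n$ in a finitely generated metabelian group $G$, where $d$ is the
dimension of $G'$ as a module over $\ZZ[G/G']$; see \cite[Chapter 9]{LS}.
The two exponents in (ii) differ, which leaves the problem of finding the
true growth type.
To our knowledge this has remained open even for the ideals of $\ZZ[x,y]$
and for the free metabelian group of rank two.

Harima and Watanabe \cite{HW}, building on \cite{Watanabe}, study an
$\Gm$-full ideal $I$ by splitting its generators into those of $x(I:x)$ and
lifts of those of $(I+xR)/xR$, for a general linear form $x$.
They obtain more by applying the same splitting to $(I+xR)/xR$.
We turn this double use of a general hyperplane section into a counting
argument.
The first section recovers a submodule $N$ from $N:x$ and $N+xM$, up to a
choice of lifts, and the second bounds the number of elements to be lifted.
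It follows that the lower exponent in (ii) is the true one.
More precisely, for $d\geq 3$ we prove
\[
\Bigl(\frac14-o(1)\Bigr)\gamma(M)\leq
\frac{\log s_n(M)}{(\log n)^{2-2/d}}
\leq\Bigl(\frac12+o(1)\Bigr)\gamma(M),
\]
where $\gamma(M)>0$ is given explicitly by the multiplicities of $M$ and the
orders of the residue fields.
This is our first main result, Theorem~\ref{global}.
The second, Theorem~\ref{metabelian}, gives the same bounds for $\sn(G)$.
Corollary~\ref{free} applies it to the enumeration of finite metabelian
groups, and Theorem~\ref{pro-p} gives the growth type for pro-$p$ groups that
are $p$-adic analytic modulo an abelian normal subgroup.
We do not determine whether the quotient displayed above has a limit.

The exponent $2-2/d$ is familiar in geometry.
Brian\c{c}on and Iarrobino \cite{BI} showed that the dimension of the Hilbert
scheme of $m$ points in $d$-space has order $m^{2-2/d}$.
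However, a bound for the dimension does not bound the number of points over a
fixed finite field, and it does not cover rings such as $\ZZ[x,y]$.
Our lower bounds use the subspaces of $\Gm^kM/\Gm^{k+1}M$, as in
\cite{Iarrobino} and \cite{Segal}; the new part is the upper bound.
Counting ideals by reduction modulo one element is an old device in dimension
two (\cite{Lustig}, \cite{Segal}).
In higher dimension the element has to be general with respect to $N$, and a
finite residue field may provide no such element.
We use instead the norm of a general element of an unramified extension, and
we show in Lemma~\ref{norm} that this costs nothing in the main term.

Section~2 collects estimates for numbers of generators and for lengths of
general sections.
Submodules are counted in Section~3 and normal subgroups in Section~4.

Rings denoted by $R$ are commutative and Noetherian, and $M$ is always a
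finitely generated module.
We write $\ell$ for length, $\mu$ for the minimal number of generators and
$\log$ for $\log_2$.
For $N\subset M$ we put $N:x=\{a\in M\mid xa\in N\}$, and we call $\ell(M/N)$
the colength of $N$.

\section{Some properties of general hyperplane sections}

In this section $R$ is local, with residue field $K$ and maximal ideal
$\Gm=(u_1,\ldots,u_v)$.
Repeating a generator if necessary, we assume $v\geq 4$.
The letter $C$ denotes constants, at least $1$ and not always the same, that
depend only on $v$ and on the integer $d$ under discussion.

\begin{definition}[cf.\ \cite{Watanabe}]
A submodule $N$ of $M$ is {\em $\Gm$-full} with respect to $x\in\Gm$ if
$\Gm N:x=N$.
\end{definition}

The next lemma is the form which the splitting of generators in
\cite{Watanabe} and \cite[Section 2]{HW} takes when $\Gm$-fullness is not
assumed.

\begin{lemma}\label{generators}
Suppose that $Q=M/N$ has finite length.
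Let $x\in\Gm$ and put $\overline N=(N+xM)/xM$. Then:
\begin{enumerate}
\item[$(1)$] $\ell((N:x)/N)=\ell(Q/xQ)$.
\item[$(2)$] $\mu(N)\leq\mu(\overline N)+\ell(Q/xQ)$, with equality if and
only if $N$ is $\Gm$-full with respect to $x$.
\item[$(3)$] $\mu(N)\leq\mu(M)+(v+1)\ell(Q/xQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel and the cokernel of $x$ on $Q$ have the same length.

(2) Since $N\cap xM=x(N:x)$, there is an exact sequence
\[
(N:x)/N\stackrel{x}{\longrightarrow}N/\Gm N\longrightarrow
\overline N/\Gm\overline N\longrightarrow 0,
\]
and the kernel of the first map is $(\Gm N:x)/N$.

(3) Apply (2) successively to $x,u_1,\ldots,u_v$.
Each step contributes at most $\ell(Q/xQ)$, and the last image of $N$ is a
subspace of $M/\Gm M$.
\end{proof}

\begin{notation and remark}\label{rk}
Let $Q$ have finite length.
Then $Q^*=\bigoplus_j\Gm^jQ/\Gm^{j+1}Q$ is a graded module over
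$K[X_1,\ldots,X_v]$, where $X_i$ acts through $u_i$.
Put $V=\overline K\otimes_KQ^*$, where $\overline K$ is an algebraic closure
of $K$, and define
\[
r_k(Q)_j=\min\dim\bigl(V/(\xi_1,\ldots,\xi_k)V\bigr)_j,
\qquad r_k(Q)=\sum_jr_k(Q)_j.
\]
The minimum is taken over all linear forms $\xi_1,\ldots,\xi_k$ with
coefficients in $\overline K$.
It is attained on a dense open set.
Hence $r_k(Q)$ is the least value of $\dim V/(\xi_1,\ldots,\xi_k)V$, and forms
which attain this value attain the minimum in every degree.
Clearly $r_{k+1}(Q)\leq r_k(Q)$.
\end{notation and remark}

We need a weak form of the hyperplane restriction theorem of Green
\cite{Green}, which was extended to modules by Gasharov \cite{Gasharov}.
We give a direct proof, valid in every characteristic, using the
interpolation basis of Chung and Yao \cite{CY}.

\begin{lemma}\label{average}
Let $V$ be a finitely generated graded module over
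$S=\overline K[X_1,\ldots,X_w]$, and let $1\leq k<w$.
If $V_j=S_tV_{j-t}$ for some $t\geq0$, then there are linear forms
$\xi_1,\ldots,\xi_k\in S$ such that
\[
\dim\bigl(V/(\xi_1,\ldots,\xi_k)V\bigr)_j\leq
\frac{(w-1)(w-2)\cdots(w-k)}{(t+1)^k}\dim V_j.
\]
\end{lemma}

\begin{proof}
We may assume $t\geq1$.
Choose linear forms $\eta_1,\ldots,\eta_{t+w-1}$, any $w$ of which are
linearly independent.
For a set $I$ of $t$ indices put $\eta_I=\prod_{i\in I}\eta_i$.
At a nonzero point where the $w-1$ forms $\eta_i$ with $i\notin I$ vanish,
$\eta_I$ is the only one of these products that does not vanish.
So the $\eta_I$ are linearly independent.
Their number is $\dim S_t$, and hence they form a basis of $S_t$.

Consequently $V_j$ has a basis of elements $\eta_Ia$ with $a\in V_{j-t}$.
Fix such an expression for each basis element.
If $E$ is a set of $k$ indices, then $(V/\sum_{i\in E}\eta_iV)_j$ is spanned
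by the basis elements with $I\cap E=\emptyset$.
For a given $I$, the proportion of sets $E$ with $I\cap E=\emptyset$ is
\[
\binom{w-1}{k}\Big/\binom{t+w-1}{k}\leq\frac{(w-1)\cdots(w-k)}{(t+1)^k}.
\]
The assertion follows by averaging over $E$.
\end{proof}

\begin{definition}
Let $b\geq1$ be a real number and $d\geq1$ an integer.
A module $Q$ is {\em $(b,d)$-bounded} if $\ell(Q/\Gm^jQ)\leq bj^d$ for all
$j\geq1$.
\end{definition}

This property passes to quotients, and a module of dimension at most $d$ has
it for some $b$.
For $m\geq 1$, let $s(m)$ denote the least integer $s$ with $2^s>3m$.

\begin{lemma}\label{rough}
Let $Q$ be a $(b,d)$-bounded module of length at most $m$, and let
$1\leq k\leq3$. Then:
\begin{enumerate}
\item[$(1)$] $r_k(Q)\leq Cb\,m^{1-k/d}$ if $k<d$, and
$r_k(Q)\leq Cb\,s(m)$ if $k\geq d$.
\item[$(2)$] If $d\geq2$, then $\sum_{i<j}r_1(Q)_i\leq Cb\,j^{d-1}$ for all
$j\geq1$.
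\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_i=\dim_KQ^*_i$.
As $Q^*$ is generated in degree zero, Lemma~\ref{average} gives
$r_k(Q)_i\leq v^k(i+1)^{-k}h_i$.
We have $\sum_{i<j}h_i\leq bj^d$ for all $j$, and $(i+1)^{-k}$ decreases.
Partial summation therefore yields
\begin{equation}\label{partial}
\sum_{i<j}r_k(Q)_i\leq v^kb\sum_{i<j}\frac{(i+1)^d-i^d}{(i+1)^k}
\leq dv^kb\sum_{i=1}^{j}i^{d-1-k}.
\end{equation}
If $k<d$, this is at most $Cb\,j^{d-k}$, which proves (2).
Moreover $\sum_{i\geq j}r_k(Q)_i\leq v^km/j^k$, so the first part of (1)
follows by taking $j=\lceil m^{1/d}\rceil$.
For the second part take $j=m$ in (\ref{partial}), noting that $h_i=0$ for
$i\geq m$.
\end{proof}

For quotients of a fixed module we need the leading coefficient as well.

\begin{proposition}\label{fine}
Let $M$ have dimension $d\geq3$ and multiplicity $e$.
Then, as $m\to\infty$,
\[
r_2(Q)\leq(1+o(1))\,d(d-1)(e/d!)^{2/d}m^{1-2/d}
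\]
uniformly for all quotients $Q$ of $M$ of length at most $m$.
\end{proposition}

\begin{proof}
Put $W=\overline K\otimes_K\bigoplus_j\Gm^jM/\Gm^{j+1}M$ and $H_j=\dim W_j$,
so that $H_j\sim ej^{d-1}/(d-1)!$.
By Noether normalization, $W$ is finitely generated over a polynomial ring
$S$ generated by $d$ linear forms.
Hence there is $a\geq0$ with $W_j=S_{j-a}W_a$ for all $j\geq a$.
The same holds for the quotient $\overline K\otimes_KQ^*$ of $W$.
With $h_j=\dim_KQ^*_j$, Lemma~\ref{average} gives
\[
r_2(Q)_j\leq\omega_jh_j,\qquad
\omega_j=\frac{(d-1)(d-2)}{\max\{1,j-a+1\}^2};
\]
for $j<a$ this is trivial.
Let $k$ be least with $\sum_{j<k}H_j\geq m$.
Since $h_j\leq H_j$, $\sum_jh_j\leq m$ and $\omega_j$ is nonincreasing, we get
\[
r_2(Q)\leq\sum_{j<k}\omega_jH_j\sim\frac{ek^{d-2}}{(d-2)!}.
\]
It remains to substitute $k\sim(d!\,m/e)^{1/d}$.
\end{proof}

\section{Hyperplane sections and submodule growth}

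Up to and including Theorem~\ref{local}, we keep the notation of Section~2
and assume that $K$ is finite, with $q$ elements.
We also assume that $R$ is complete; completion does not change the
submodules of finite colength.
For a quotient $Q$ of $M$ of finite length, put
\[
\nu(Q)=r_2(Q)+(v+1)r_3(Q)+\mu(M).
\]

\begin{lemma}\label{norm}
Let $m\geq1$ and $s=s(m)$.
There is a set $F\subset\Gm$ with $|F|\leq q^{sv}$ which has the following
property.
Whenever $Q=M/N$ has length at most $m$, there is $f\in F$ such that:
\begin{enumerate}
\item[$(1)$]
$\ell(Q/(fQ+\Gm^jQ))\leq s\sum_{i<j}r_1(Q)_i$ for all $j\geq1$.
\item[$(2)$]
At most $q^{\nu(Q)\ell(Q/fQ)}$ submodules $\widetilde N$ of $M$ satisfy
\[
\widetilde N:f=N:f\quad\text{and}\quad\widetilde N+fM=N+fM.
\]
\end{enumerate}
Moreover $\mu(N)\leq\mu(M)+(v+1)r_1(Q)$.
\end{lemma}

\begin{proof}
Let $P\in R[T]$ be monic of degree $s$ and irreducible modulo $\Gm$, and put
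$R'=R[T]/(P)$.
This is a complete local ring, free over $R$, with maximal ideal $\Gm R'$ and
residue field $K'$ of order $q^s$.
By Hensel's lemma $P$ splits over $R'$.
Its roots define $R$-automorphisms $\sigma_1,\ldots,\sigma_s$ of $R'$, and the
norm $\prod_i\sigma_i(x)$ of any $x\in R'$ lies in $R$.
We indicate base change to $R'$ by a prime.
It preserves lengths and numbers of generators, and it commutes with colons,
finite intersections, $\Hom$ and the passage to $Q^*$.
Fix representatives of $K'$ in $R'$.
Let $F$ be the set of norms of the elements $a_1u_1+\cdots+a_vu_v$, where the
$a_i$ run through these representatives.

Let $Q$ be given, and consider three linear forms $\xi_1,\xi_2,\xi_3$ with
indeterminate coefficients.
For $k=1,2,3$, the matrix of $(\xi_1,\ldots,\xi_k):(Q^*)^k\to Q^*$ has a
nonzero minor of size $\ell(Q)-r_k(Q)$.
The product of these three minors is a nonzero polynomial of degree at most
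$3m<|K'|$, so it is nonzero at some point with coordinates in $K'$.
Lift the resulting linear forms to $x,y,z\in\Gm R'$ by means of the chosen
representatives.
Let $x_i,y_i,z_i$ be their images under $\sigma_i$, and put
$f=x_1\cdots x_s\in F$.

Passing to associated graded modules and using Notation~\ref{rk}, we obtain
\begin{equation}\label{good}
\begin{gathered}
\ell(Q'/(x_iQ'+\Gm^jQ'))\leq\sum_{a<j}r_1(Q)_a,\\
\ell(Q'/(x_i,y_i)Q')\leq r_2(Q),\qquad
\ell(Q'/(x_i,y_i,z_i)Q')\leq r_3(Q).
\end{gathered}
\end{equation}
Indeed these inequalities hold for $x,y,z$, and $\sigma_i$ induces a
semilinear automorphism of $Q'$.
The last assertion of the lemma now follows from
Lemma~\ref{generators}~(3).
Also (1) follows, because $\ell(U/fU)\leq\sum_i\ell(U/x_iU)$ for
$U=Q'/\Gm^jQ'$.

We prove (2).
Put $N^+=N:f$ and $L=N+fM$.
A submodule $\widetilde N$ as in (2) satisfies $\widetilde N\cap fM=fN^+$.
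Thus $\widetilde N/fN^+$ is a complement of $fM/fN^+\cong M/N^+$ in $L/fN^+$.
Such complements are graphs of homomorphisms $N/fN^+\to M/N^+$.
So it suffices to show that
\begin{equation}\label{hom}
\ell\bigl(\Hom_R(N/fN^+,M/N^+)\bigr)\leq\nu(Q)\,\ell(Q/fQ).
\end{equation}
This may be checked over $R'$.
For $1\leq i\leq s+1$ put
\[
g_i=x_1\cdots x_{i-1},\qquad N_i=N':g_i,
\]
and let $W=M'/N_{s+1}=(M/N^+)'$.
Then $N_{i+1}=N_i:x_i$, and we have a chain
\[
N'=g_1N_1\supset g_2N_2\supset\cdots\supset g_{s+1}N_{s+1}=(fN^+)'.
\]
Its $i$th factor is a homomorphic image of
$N_i/x_iN_{i+1}\cong(N_i+x_iM')/x_iM'$.
To this submodule of $M'/x_iM'$ apply Lemma~\ref{generators}~(2) with $y_i$,
and then Lemma~\ref{generators}~(3) with $z_i$.
Since $N_i\supset N'$, it follows from (\ref{good}) that the $i$th factor is
generated by $\nu(Q)$ elements.
It is also annihilated by $x_i$.
Hence its homomorphisms into $W$ form a submodule of $(0:_Wx_i)^{\nu(Q)}$.
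Finally Lemma~\ref{generators}~(1) gives
\[
\ell(0:_Wx_i)=\ell(W/x_iW)\leq\ell(M'/(N_i+x_iM'))=\ell(N_{i+1}/N_i).
\]
The sum of these lengths over $1\leq i\leq s$ is
$\ell(N^+/N)=\ell(Q/fQ)$.
By the left exactness of $\Hom$ we obtain (\ref{hom}).
\end{proof}

The next estimate is uniform in the ring and in $q$. Put
\[
E_1(m)=m\,s(m),\qquad E_2(m)=m\,s(m)^2,\qquad
E_d(m)=m^{2-2/d}\quad(d\geq3).
\]

\begin{proposition}\label{uniform}
Let $b\geq\max\{1,\mu(M)\}$ and $d,m\geq1$.
Let $a(m;b,d)$ be the number of submodules $N\subset M$ of colength $m$ for
which $M/N$ is $(b,d)$-bounded. Then
\[
a(m;b,d)\leq q^{Cb\,E_d(m)}.
\]
\end{proposition}

\begin{proof}
Put $s=s(m)$, and let $N$ be one of the submodules to be counted.
We use induction on $d$.
If $d=1$, then every submodule containing $N$ is generated by at most $Cbs$
elements, by Lemma~\ref{rough}~(1) and the last assertion of
Lemma~\ref{norm}.
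It therefore has at most $q^{Cbs}$ maximal submodules.
As $N$ is reached from $M$ by passing $m$ times to a maximal submodule, the
assertion follows.

Let $d\geq2$, and let $F$ be the set given by Lemma~\ref{norm} for $m$.
Put $N_0=N$.
As long as $N_j\neq M$, choose $f_j\in F$ for $N_j$ as in that lemma, and put
\[
N_{j+1}=N_j:f_j,\qquad L_j=N_j+f_jM.
\]
Let $m_j$ be the colength of $N_j$.
By Lemma~\ref{generators}~(1), the colength of $L_j$ is
$\delta_j=m_j-m_{j+1}$, and this is positive by Nakayama's lemma.
Thus we get a sequence $m=m_0>m_1>\cdots>m_t=0$.
By Lemmas~\ref{norm}~(1) and~\ref{rough}, the module $M/L_j$ is
$(Cbs,d-1)$-bounded, and
\begin{equation}\label{mesh}
\delta_j\leq Cbs\,m^{1-1/d}.
\end{equation}

There are fewer than $q^m$ sequences $(m_j)$.
Fix one, and recover $N_{t-1},\ldots,N_0$ in turn from $N_t=M$.
Given $N_{j+1}$, there are at most $q^{sv}$ possibilities for $f_j$ and, by
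induction, at most $q^{Cbs\,E_{d-1}(\delta_j)}$ for $L_j$.
Let $\nu(k)$ be the largest value of $\nu(Q)$ for $(b,d)$-bounded quotients
$Q$ of $M$ of length at most $k$.
By Lemma~\ref{norm}~(2), each triple $(N_{j+1},f_j,L_j)$ that occurs leaves at
most $q^{\nu(m_j)\delta_j}$ possibilities for $N_j$.
Since $E_{d-1}(k)/k$ is nondecreasing and at least $1$, we have
$t\leq\sum_jE_{d-1}(\delta_j)\leq E_{d-1}(m)$ and $m\leq E_{d-1}(m)$.
We conclude that
\begin{equation}\label{recursion}
\log_qa(m;b,d)\leq Cbs\,E_{d-1}(m)+\max\sum_j\nu(m_j)\delta_j,
\end{equation}
where the maximum is over the sequences that satisfy (\ref{mesh}).

By Lemma~\ref{rough}~(1), the sum in (\ref{recursion}) is at most $Cbs\,m$ if
$d=2$, and at most $Cb\,m^{2-2/d}$ if $d\geq3$.
Since $sE_{d-1}(m)\leq CE_d(m)$, the induction is complete.
\end{proof}

\begin{theorem}\label{local}
Let $R$ be a Noetherian local ring with residue field of order $q$, and let
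$M$ have dimension $d\geq3$ and multiplicity $e$.
Then the number $A_m$ of submodules of $M$ of colength at most $m$ satisfies
\[
\frac14-o(1)\leq\frac{\log_qA_m}{d^2(e/d!)^{2/d}m^{2-2/d}}\leq\frac12+o(1)
\qquad(m\to\infty).
\]
\end{theorem}

\begin{proof}
Let $k$ be largest with $\ell(M/\Gm^{k+1}M)\leq m$, and put
$H=\dim_K\Gm^kM/\Gm^{k+1}M$. Then
\[
k\sim(d!\,m/e)^{1/d},\qquad
H\sim\frac{ek^{d-1}}{(d-1)!}\sim d(e/d!)^{1/d}m^{1-1/d}.
\]
This vector space has at least $q^{\lfloor H^2/4\rfloor}$ subspaces, and each
gives a submodule of colength at most $m$.
This proves the lower bound.

For the upper bound, fix $b$ such that $M$ is $(b,d)$-bounded.
Then $a(m;b,d)$ counts all submodules of colength $m$, and it suffices to
bound this number.
The first term in (\ref{recursion}) is $o(m^{2-2/d})$.
Let $\varepsilon>0$ and put
\[
\psi(u)=(1+\varepsilon)\,d(d-1)(e/d!)^{2/d}u^{1-2/d}.
\]
Apply Proposition~\ref{fine} to $r_2$ and Lemma~\ref{rough}~(1) to $r_3$.
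They give a constant $c$ with $\nu(k)\leq\psi(k)+c$ for all $k$.
As $\psi$ is increasing,
\begin{align*}
\sum_j\nu(m_j)\delta_j
&\leq cm+\sum_j\psi(m_{j+1})\delta_j
 +\sum_j\bigl(\psi(m_j)-\psi(m_{j+1})\bigr)\delta_j\\
&\leq cm+\int_0^m\psi(u)\,du+\psi(m)\max_j\delta_j.
\end{align*}
The integral equals $\frac12(1+\varepsilon)d^2(e/d!)^{2/d}m^{2-2/d}$.
By (\ref{mesh}), the other two terms are $o(m^{2-2/d})$.
\end{proof}

To pass to finitely generated rings we need one more uniform bound.

\begin{lemma}\label{samuel}
Let $R$ be a finitely generated ring and let $\dim M\leq d$.
There is a constant $b$ such that $\ell(M/\Gm^jM)\leq bj^d$ for all maximal
ideals $\Gm$ and all $j\geq1$.
\end{lemma}

\begin{proof}
The left side is subadditive in short exact sequences.
By taking a prime filtration, we may assume that $M=R$ is a domain.
Suppose that $R$ is generated by $g$ elements as a module over a regular
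subring $S$.
Then $\dim S\leq d$, the ideal $\Gn=\Gm\cap S$ is maximal, and
\[
\ell_R(R/\Gm^j)\leq\ell_S(R/\Gn^jR)\leq g\binom{j+d-1}{d}\leq gj^d.
\]
By Noether normalization this settles the case of positive characteristic,
and hence the lemma for all modules annihilated by a prime number.
In characteristic zero it applies to $R[1/a]$ for a suitable integer
$a\neq0$, with $S$ a polynomial ring over $\ZZ[1/a]$.
Every remaining $\Gm$ contains one of the finitely many primes $p$ dividing
$a$.
For such $\Gm$ we use $\dim R/pR\leq d-1$ and
$\ell(R/\Gm^j)\leq j\,\ell(R/(pR+\Gm^j))$.
\end{proof}

\begin{notation and remark}\label{gamma}
Let $R$ be a finitely generated ring, or a semilocal ring with finite residue
fields, and let $d=\dim M\geq3$.
For a maximal ideal $\Gm$ put $q_\Gm=|R/\Gm|$, which is finite.
Let $e_\Gm$ be the multiplicity of $M_\Gm$ if $\dim M_\Gm=d$, and $0$
otherwise. Define
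\[
\gamma(M)=\max_\Gm\frac{d^2(e_\Gm/d!)^{2/d}}{(\log q_\Gm)^{1-2/d}}.
\]
A ring generated by $t$ elements has at most $q^t$ maximal ideals with
$q_\Gm=q$, and the $e_\Gm$ are bounded by Lemma~\ref{samuel}.
So the maximum exists.
It is positive because $\dim M_\Gm=d$ for some $\Gm$.
\end{notation and remark}

We come to the first main result.

\begin{theorem}\label{global}
Let $R$ be a finitely generated commutative ring, or a Noetherian semilocal
ring with finite residue fields.
Let $M$ be a finitely generated $R$-module of dimension $d\geq3$. Then
\[
\frac{\gamma(M)}4\leq
\liminf_{n\to\infty}\frac{\log s_n(M)}{(\log n)^{2-2/d}}\leq
\limsup_{n\to\infty}\frac{\log s_n(M)}{(\log n)^{2-2/d}}\leq
\frac{\gamma(M)}2.
\]
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem~\ref{local} at a maximal ideal $\Gm$ where
$\gamma(M)$ is attained, with $m=\lfloor\log n/\log q_\Gm\rfloor$.

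A submodule $N$ of finite index is determined by its localizations.
If these have colengths $k_\Gm$, then the index of $N$ is
$\prod q_\Gm^{k_\Gm}$.
By Remark~\ref{gamma}, the product $Z=\prod_\Gm(1-q_\Gm^{-t-2})^{-1}$
converges for some $t\geq0$.
Hence there are at most $Zn^{t+2}$ families $(k_\Gm)$ with
$\prod q_\Gm^{k_\Gm}\leq n$.
Fix such a family.
Put $w_\Gm=k_\Gm\log q_\Gm$, and let $a_\Gm$ be the number of submodules of
$M_\Gm$ of colength $k_\Gm$.

The embedding dimensions of the rings $R_\Gm$ are bounded, since a finitely
generated ring is a quotient of a polynomial ring over $\ZZ$.
All $M_\Gm$ are $(b,d)$-bounded for a single $b$, by Lemma~\ref{samuel}.
Both facts are clear in the semilocal case.
So Proposition~\ref{uniform} gives a constant $c$, independent of $\Gm$ and of
the family, with
\[
\log a_\Gm\leq c\,(\log q_\Gm)^{-(1-2/d)}w_\Gm^{2-2/d}.
\]
Let $\varepsilon>0$.
The coefficient of $w_\Gm^{2-2/d}$ is below $\varepsilon$ outside a finite set
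of maximal ideals.
For $\Gm$ in this finite set we have
\[
\log a_\Gm\leq(\gamma(M)/2+\varepsilon)\,w_\Gm^{2-2/d}+O(1).
\]
This follows from Theorem~\ref{local} if $\dim M_\Gm=d$, and from
Proposition~\ref{uniform} with $d-1$ in place of $d$ otherwise.
Since $\sum w_\Gm^{2-2/d}\leq(\sum w_\Gm)^{2-2/d}\leq(\log n)^{2-2/d}$, we get
\[
\log s_n(M)\leq(\gamma(M)/2+\varepsilon)(\log n)^{2-2/d}+O(\log n),
\]
as required.
\end{proof}

\begin{example}
Let $M=R=\ZZ[x,y]$.
Then $d=3$ and $e_\Gm=1$ for all $\Gm$, so $\gamma(M)=9\cdot6^{-2/3}$.
For large $n$, the number of ideals of index at most $n$ lies between
$n^{0.68(\log n)^{1/3}}$ and $n^{1.37(\log n)^{1/3}}$.
The upper bound in (ii) of the Introduction is $n^{c_2(\log n)^{2/3}}$.
\end{example}

\section{Submodule growth and normal subgroup growth}

An abelian normal subgroup $A$ of a group $G$ is a module for $G/A$, and
$s_n(A)$ refers to this structure.
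For pro-$p$ groups, all subgroups are closed and generation is meant
topologically.
We begin with a standard estimate.

\begin{lemma}\label{extension}
Let $A$ be an abelian normal subgroup of $G$.
Suppose that every subgroup of finite index in $G/A$ is generated by $r$
elements, and that $G/A$ has at most $n^c$ subgroups of index at most $n$.
Then $\sn(G)\leq n^{c+r}s_n(A)$.
\end{lemma}

\begin{proof}
Let $N$ be normal of index at most $n$.
Then $N\cap A$ and $NA/A$ have index at most $n$ in $A$ and $G/A$,
respectively.
Once they are given, $N$ is generated by $N\cap A$ and lifts of $r$ fixed
generators of $NA/A$.
Each lift can be chosen in at most $n$ ways modulo $N\cap A$.
\end{proof}

If $G$ is finitely generated and metabelian, then $G/G'$ is finitely
presented.
Hence $G'$ is a finitely generated module over the finitely generated ring
$\ZZ[G/G']$.
Here is the second main result.

\begin{theorem}\label{metabelian}
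Let $G$ be a finitely generated metabelian group, and suppose that the
$\ZZ[G/G']$-module $G'$ has dimension $d\geq3$. Then
\[
\frac{\gamma(G')}4\leq
\liminf_{n\to\infty}\frac{\log\sn(G)}{(\log n)^{2-2/d}}\leq
\limsup_{n\to\infty}\frac{\log\sn(G)}{(\log n)^{2-2/d}}\leq
\frac{\gamma(G')}2.
\]
In particular $G$ has normal subgroup growth of type $n^{(\log n)^{1-2/d}}$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{extension} and Theorem~\ref{global}.

Put $A=G'$.
Let $\Gm$ be a maximal ideal where $\gamma(A)$ is attained, write $q=q_\Gm$
and $e=e_\Gm$, and let $p$ be the prime dividing $q$.
For $k\geq1$ put
\[
\overline G=G/\Gm^{k+1}A,\qquad\overline A=A/\Gm^{k+1}A,
\]
and let $Y$ be the centralizer of $\overline A$ in $\overline G$.
As $p\in\Gm$, the group $\overline A$ is annihilated by $p^{k+1}$, and $p$th
powers of elements of $1+\Gm^i$ lie in $1+\Gm^{i+1}$ for $i\geq1$.
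So $\overline G/Y$ has exponent dividing $(q-1)p^k$.

Let $t$ be the exponent of the torsion subgroup of $G/A$, and put
$a=2tp^{k+1}$.
Commutators in $Y$ lie in $\overline A$, which is central in $Y$. Hence
\[
(gh)^a=g^ah^a[h,g]^{a(a-1)/2}=g^ah^a\qquad(g,h\in Y).
\]
Thus $D=\{g^a\mid g\in Y\}$ is a normal subgroup of $\overline G$.
If $g^a\in\overline A$, then $g^t\in\overline A$ and so $g^a=1$.
Therefore $D\cap\overline A=1$.
The quotient $\overline G/D\overline A$ of $G/A$ has exponent dividing
$a(q-1)p^k$.
It follows that $|\overline G:D|\leq2^{ck}|\overline A|$, with $c$ independent
of $k$.

Every subspace $B$ of $\Gm^kA/\Gm^{k+1}A$ now gives a normal subgroup $DB$ of
$\overline G$, and $DB\cap\overline A=B$.
Given a large $n$, take the largest $k$ with
$2^{ck}|A/\Gm^{k+1}A|\leq n$.
Then $\log n\sim(e\log q)k^d/d!$, and counting the subspaces gives
\[
\log\sn(G)\geq\Bigl(\frac14-o(1)\Bigr)
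\Bigl(\frac{ek^{d-1}}{(d-1)!}\Bigr)^2\log q
=\Bigl(\frac14-o(1)\Bigr)\gamma(A)(\log n)^{2-2/d}.
\qedhere
\]
\end{proof}

\begin{corollary}\label{free}
Let $r\geq2$ and put
$\gamma_r=(r+1)^2\bigl((r-1)/(r+1)!\bigr)^{2/(r+1)}$.
Let $t_n$ be either of the following numbers.
\begin{enumerate}
\item[$(i)$]
The number of normal subgroups of index at most $n$ in the free metabelian
group of rank $r$.
\item[$(ii)$]
The number of isomorphism classes of metabelian groups of order at most $n$
that can be generated by $r$ elements.
\end{enumerate}
Then
\[
\frac14-o(1)\leq\frac{\log t_n}{\gamma_r(\log n)^{2r/(r+1)}}\leq\frac12+o(1).
\]
\end{corollary}

\begin{proof}
Let $G$ be free metabelian of rank $r$.
By the Magnus embedding, $G'$ is a torsion-free module of rank $r-1$ over
$\ZZ[T_1^{\pm1},\ldots,T_r^{\pm1}]$.
So $d=r+1$ and $e_\Gm=r-1$ for every $\Gm$, and the least $q_\Gm$ is $2$.
Thus $\gamma(G')=\gamma_r$, which proves the case (i).
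Each group in (ii) is isomorphic to $G/N$ for at least one and at most $n^r$
normal subgroups $N$, so the case (ii) follows.
\end{proof}

Over a noncommutative ring, $N:x$ need not be a submodule.
The growth type can nevertheless be read off from Theorem~\ref{local} when the
associated graded ring is commutative.

\begin{proposition}\label{filtered}
Let $J$ be an ideal of a ring $\Lambda$ such that $\Lambda/J$ is a field of
order $q$ and $\Lambda^*=\bigoplus J^i/J^{i+1}$ is a finitely generated
commutative ring.
Let $M$ be a finitely generated left $\Lambda$-module such that
$M^*=\bigoplus J^iM/J^{i+1}M$ has dimension $d\geq3$.
Let $A_m$ be the number of submodules of index at most $q^m$ that contain
some $J^iM$.
Then $\log A_m$ lies between positive constant multiples of $m^{2-2/d}$ for
large $m$.
\end{proposition}

\begin{proof}
The lower bound is proved as in Theorem~\ref{local}.
For a submodule $N$ to be counted, put $M_i=J^iM$, $N_i=N\cap M_i$ and
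$N^*=\bigoplus N_i/N_{i+1}$.
Then $M_m\subset N$, and $N^*$ is a graded submodule of $M^*$ of colength at
most $m$.
By Theorem~\ref{local}, applied at the homogeneous maximal ideal of
$\Lambda^*$, there are $q^{O(m^{2-2/d})}$ possibilities for $N^*$.
Fix one of them.

For submodules $N,P$ with this associated graded module, write $N\sim_aP$ if
$N_i+M_{i+a}=P_i+M_{i+a}$ for all $i\geq0$.
The relation $\sim_1$ always holds, and $\sim_m$ is equality.
Fix $N$ and $a\geq1$, and let $P\sim_aN$.
For $u\in N_i$ choose $u'\in P_i$ with $u'-u\in M_{i+a}$.
The class of $u'-u$ in $(M^*/N^*)_{i+a}$ does not depend on the choice of
$u'$, because $P^*=N^*$, and it is zero if $u\in N_{i+1}$.
In this way $P$ defines a $\Lambda^*$-linear map $\varphi_P:N^*\to M^*/N^*$ of
degree $a$.

Suppose that $\varphi_P=\varphi_{\widetilde P}$.
Given $u'\in P_i$, choose $u\in N_i$ and $u''\in\widetilde P_i$ congruent to
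it modulo $M_{i+a}$.
Then $u'-u''\in\widetilde P_{i+a}+M_{i+a+1}$.
By symmetry, $P\sim_{a+1}\widetilde P$.
So the number of $\sim_{a+1}$-classes in a $\sim_a$-class is at most the
number of such maps of degree $a$.
Taking the product over $a$, we see that at most
$|\Hom_{\Lambda^*}(N^*,M^*/N^*)|$ submodules have the given $N^*$.

Finally, a homomorphism $\varphi:N^*\to M^*/N^*$ is determined by the
submodule
\[
\{(u,w)\in N^*\oplus M^*\mid w+N^*=\varphi(u)\}\subset M^*\oplus M^*.
\]
The quotient by this submodule has length at most $2m$ and is supported at
the homogeneous maximal ideal.
By Theorem~\ref{local} again, there are $q^{O(m^{2-2/d})}$ homomorphisms.
\end{proof}

\begin{notation and remark}\label{analytic}
Let $H$ be a $p$-adic analytic pro-$p$ group of dimension $t$.
We use the following facts from \cite{DDMS}.
\begin{enumerate}
\item[(1)]
$H$ is finitely presented, and it has finite rank and polynomial subgroup
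growth.
\item[(2)]
$H$ has an open normal uniform subgroup $U$ with $[U,U]\subset U^{p^2}$.
Each $U^{p^k}$ consists of $p^k$th powers and has index $p^{kt}$ in $U$.
It has a pro-$p$ presentation with $t$ generators and $\binom t2$ relations.
\item[(3)]
$\Lambda=\ZZ_p[[U]]$ is a Noetherian local ring with residue field $\FF_p$.
Its maximal ideal $J$ is generated by $p$ and the elements $u-1$, where $u$
runs through a finite generating set of $U$.
\end{enumerate}
Since $u^{p^k}-1\in J^{k+1}$ for all $u\in U$, we have $[u,u']-1\in J^3$ by
(2).
Hence $\bigoplus J^i/J^{i+1}$ is commutative and finitely generated.
\end{notation and remark}

\begin{theorem}\label{pro-p}
Let $G$ be a finitely generated pro-$p$ group with an abelian normal subgroup
$A$ such that $H=G/A$ is $p$-adic analytic.
With Notation~\ref{analytic}, let $d$ be the dimension of
$\bigoplus J^iA/J^{i+1}A$.
If $d\geq3$, then $\log\sn(G)$ lies between positive constant multiples of
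$(\log n)^{2-2/d}$ for large $n$.
\end{theorem}

\begin{proof}
As $H$ is finitely presented and $U$ is open, $A$ is a finitely generated
$\Lambda$-module.
The upper bound follows from Lemma~\ref{extension} and
Proposition~\ref{filtered}.

For the lower bound, note that each $J^iA$ is normal in $G$.
Put $\overline G=G/J^{k+1}A$ and $\overline A=A/J^{k+1}A$, and let $Y$ be the
preimage of $U^{p^k}$ in $\overline G$.
Then $\overline A$ is central in $Y$ and is annihilated by $p^{k+1}$.
Let $Y_0$ be generated by lifts of the $t$ generators of $U^{p^k}$.
Then $Y=Y_0\overline A$, and $Y_0\cap\overline A$ is generated by the values
of the $\binom t2$ relators, since these are central.

The subgroup $D$ generated by the $p^{k+1}$th powers in $Y$ is normal in
$\overline G$, and it is contained in $Y_0$.
So $E=D\cap\overline A$ is a $G$-submodule which is generated as an abelian
group by at most $\binom t2$ elements.
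The image of $D$ in $H$ is $U^{p^{2k+1}}$, and hence
$\log|\overline G:D|=O(k^d)$.

Now $V=(J^k\overline A+E)/E$ is an $\FF_p[H/U]$-module with
\[
\dim V\geq\dim J^kA/J^{k+1}A-\binom t2.
\]
Since $H/U$ is a finite $p$-group, the injective hull of $V$ is free of rank
$\dim V^H$, where $V^H$ is the fixed subspace.
Thus $\dim V^H\geq\dim V/|H:U|\geq ck^{d-1}$ for large $k$, with $c>0$
independent of $k$.
Each subspace $B/E$ of $V^H$ gives a normal subgroup $DB$ of $\overline G$ with
$DB\cap\overline A=B$.
We obtain at least $p^{\lfloor c^2k^{2d-2}/4\rfloor}$ normal subgroups of
index $2^{O(k^d)}$, and the lower bound follows.
\end{proof}

\end{document}
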